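\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Jbar}{\overline{\mathcal J}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bJbar}{\overline{\mathbf J}}
\newcommand{\bP}{\mathbf P}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
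\DeclareMathOperator{\gr}{gr}

\title{Universal compactified Jacobians:\\ a Getzler--Kapranov formula and its classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pandharipande, Petersen, Schmitt and Wood asked for a formula in symmetric functions, in the manner of Getzler--Kapranov, for the cohomology of the fine compactified Jacobians over $\Mbar_{g,n}$. We give such a formula for all $g$ and $n$. The equivariant Hodge Euler characteristics of the open and of the compactified universal Jacobians determine each other through a Legendre transform followed by a heat operator. In particular, the nonlinear part of the formula is a sum over trees in every genus. This is the classical limit of a second formula, which computes each graded piece of the perverse filtration.

We deduce an explicit formula for the $S_n$-equivariant topological Euler characteristic of all fine compactified universal Jacobians. The Appendix computes the character of the automorphism group of a stable graph on its set of stable multidegrees.
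\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Universal Jacobians and their compactifications}

We work over $\mathbb C$. For $2g-2+n>0$, let $\Jcal^d_{g,n}\to\Mcal_{g,n}$ be the universal Jacobian of degree $d$, and let
\[ f\colon \Jbar^d_{g,n}(\sigma)\longrightarrow \Mbar_{g,n} \]
be the fine compactification given by a Pagani--Tommasi stability condition $\sigma$. Write $\VV$ for the variation of Hodge structure on $\Mcal_{g,n}$ with fiber $H^1(C,\Q)$. We normalize intersection complexes so that $IC(\ext^k\VV)$ restricts to $\ext^k\VV$ in degree $0$. The support theorem of Migliorini--Shende--Viviani \cite[Theorem 1.7]{MSV} identifies the $k$-th perverse direct image of $\Q$ under $f$ with $IC(\ext^k\VV)$. Hence
\begin{equation}\label{eq:msv}
H^i(\Jbar^d_{g,n}(\sigma),\Q)\;\cong\;\bigoplus_{k=0}^{2g} IH^{i-k}(\Mbar_{g,n},\ext^k\VV)
\end{equation}
as Hodge structures, equivariantly for the permutations of the markings which preserve $\sigma$; see \cite[Section 1.2]{PPSW}. The right side involves neither $d$ nor $\sigma$. It carries an action of all of $S_n$, even when no $S_n$-invariant stability condition exists.

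Let $K=K_0(\mathsf{MHS})\otimes\Q$ and $\LL=[\Q(-1)]$. The class of a graded mixed Hodge structure with an action of $S_n$ is the alternating sum of its graded pieces. We view it as a polynomial over $K$ in the power sums $p_1,p_2,\dots$. Let $J_{g,n}$ be the class of $H^*_c(\Jcal^d_{g,n},\Q)$, which is independent of $d$, and let $\overline J_{g,n}$ be the class of \eqref{eq:msv}. By purity, $\overline J_{g,n}$ determines every cohomology group of $\Jbar^d_{g,n}(\sigma)$ with its Hodge structure. Set
\[ \bJ=\sum_{2g-2+n>0}\hbar^{g-1}J_{g,n},\qquad \bJbar=\sum_{2g-2+n>0}\hbar^{g-1}\overline J_{g,n}. \]

Pandharipande--Petersen--Schmitt--Wood \cite[Section 3.5]{PPSW} give an algorithm which computes $\bJbar$ from $\bJ$. One lists all stable graphs $\Gamma$ and all connected spanning subgraphs $\Gamma_0\subseteq\Gamma$. For each pair, one then finds the action of its automorphism group on $H_1(\Gamma_0)$ and on a torsor under the Jacobian of the graph $\Gamma_0$. They ask whether this can be replaced by operations on symmetric functions, as Getzler and Kapranov \cite[Theorem 8.13]{GK} did for $\Mbar_{g,n}$. The difficulty is that these two representations are global invariants of the graph, whereas the method of \cite{GK} needs weights which are products of local factors.

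\subsection{The formula}

Give $p_k$ degree $k$ and $\hbar$ degree $2$. A \emph{series} is a formal sum $F=\sum_{m\ge0}F_m$, where $F_m$ is a polynomial in $\hbar^{\pm1},p_1,p_2,\dots$, homogeneous of degree $m$. It is \emph{positive} if $F_0=0$. Both $\bJ$ and $\bJbar$ are positive. The Adams operations $\psi_k$ of $K$ extend to series by $\psi_k(p_j)=p_{jk}$ and $\psi_k(\hbar)=\hbar^k$. Write $\partial_k=\partial/\partial p_k$ and
\[ [k]=1+\LL+\dots+\LL^{k-1}. \]
Since $K$ is graded by weight, the $[k]$ are not zero divisors. Let $R\supset K$ be the ring obtained by inverting them. The Adams operations extend to $R$, because $[k]\,\psi_k([j])=[jk]$.

We need three operators on positive series over $R$. The first is a plethystic dilogarithm, whose inverse is given by M\"obius inversion:
\[ \Li(F)=\sum_{k\ge1}\frac{\psi_kF}{k^2[k]},\qquad \Li^{-1}(F)=\sum_{k\ge1}\mu(k)\frac{\psi_kF}{k^2[k]}. \]
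The second is a shifted Legendre transform. Put
\[ a_k=k^2[k]\,\hbar^k,\qquad c_{2k}=2(1+\LL^k)\,\hbar^k,\qquad c_{2k-1}=0, \]
and define
\begin{equation}\label{eq:leg}
\Leg(F)=F(y)-\sum_{k\ge1}\frac{(y_k-p_k-c_k)^2}{2a_k},\qquad\text{where}\quad y_k=p_k+c_k+a_k\,(\partial_kF)(y).
\end{equation}
Here $F(y)$ means the ordinary substitution $p_k\mapsto y_k$. The equations for $y$ say that $y$ is a critical point of the expression which defines $\Leg(F)$. Iterating them gives the unique solution in which $y_k-p_k-c_k$ has only terms of degree greater than $k$. The third operator is the exponential of
\[ D=\sum_{k\ge1}\LL^k\hbar^k\Big(\frac k2\,\partial_k^2-\partial_{2k}\Big), \]
which preserves degrees and is locally nilpotent on polynomials.

\begin{theorem}\label{thm:main}
The generating series of the open and the compactified universal Jacobians satisfy
\[ \bJbar=\big(e^{D}\circ\Li^{-1}\circ\Leg\circ\Li\big)(\bJ). \]
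\end{theorem}

The degree $m$ part of $\Leg(F)$ is $F_m(p+c)$ plus terms depending only on $F_1,\dots,F_{m-1}$. So all four operators are invertible, and $\bJbar$ also determines $\bJ$.

A Legendre transform is a sum over trees. For $\Mbar_{g,n}$ it gives only the genus zero part of the Getzler--Kapranov formula \cite[Section 7]{GK}. For Jacobians it suffices in all genera, up to the linear operator $e^D$. The reason is that the graph sum can be rearranged so that an automorphism $\phi$ of a graph $\Gamma_0$ is counted with a factor $\det(1-\phi\mid H_1(\Gamma_0))$. This factor vanishes unless the topological quotient $\Gamma_0/\langle\phi\rangle$ is a tree.

\subsection{The perverse filtration}

We obtain Theorem \ref{thm:main} from a formula which separates the summands of \eqref{eq:msv}. Let $t$ be a variable of degree $0$, with $\psi_k(t)=t^k$, and put
\begin{align*}
\bJ(t)&=\sum_{g,n,k}\hbar^{g-1}(-t)^k\,\big[H^*_c(\Mcal_{g,n},\ext^k\VV)\big],\\
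\bJbar(t)&=\sum_{g,n,k}\hbar^{g-1}(-t)^k\,\big[IH^*(\Mbar_{g,n},\ext^k\VV)\big].
\end{align*}
These are positive series over $K[t]$, with $\bJ(1)=\bJ$ and $\bJbar(1)=\bJbar$. Let $\Exp(F)=\exp(\sum_k\psi_kF/k)$ be the plethystic exponential, and let $\Log$ be its inverse. For $u,v\in K[[t]]$ define
\[ \Delta(u,v)=\sum_{k\ge1}\hbar^k\Big(\frac k2\,\psi_k(u)\,\partial_k^2+\psi_k(v)\,\partial_{2k}\Big). \]
The Laplacian of Getzler and Kapranov is $\Delta(1,1)$, and $D=\Delta(\LL,-\LL)$.

\begin{theorem}\label{thm:perverse}
Let $x=(1-t)(1-\LL t)$ and $x'=(1+t)(1+\LL t)$. Then
\[ \bJbar(t)=x\,e^{\Delta(\LL t,-\LL t)}\Log\Big(e^{\Delta(x,x')}\Exp\big(\bJ(t)/x\big)\Big). \]
\end{theorem}

This computes the bigraded Hodge structure underlying the intrinsic cohomology ring of Bae--Maulik--Shen--Yin \cite{BMSY}. The element $x$ plays the role of a second Planck constant, unrelated to the genus. It vanishes at $t=1$, and Theorem \ref{thm:main} is the resulting classical limit.

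\subsection{Euler characteristics}

The classes $J_{g,n}$ are not known in large genus. Their images under the dimension map $\dim\colon R\to\Q$ can, however, be written down. Let $r_m(j)$ be the sum of the $j$-th powers of the primitive $m$-th roots of unity, and put
\begin{gather*}
\Phi(u)=\frac{(1+u)^2}{2}\log(1+u)-\frac u2-\frac{3u^2}{4},\\
u_{k,j}=-1+\sum_{\ell m=k}m\,r_m(j)\,\hbar^{(k-\ell)/2}(1+p_\ell).
\end{gather*}

\begin{theorem}\label{thm:euler}
Let $\mathbf E$ be the sum of the terms of positive degree in
\[ \sum_{k\ge1}\frac1{k^4\hbar^k}\sum_{j=1}^k\Phi(u_{k,j}). \]
The generating series of the $S_n$-equivariant topological Euler characteristics of the compactified universal Jacobians is
\[ \dim\bJbar=\big(e^D\circ\Li^{-1}\circ\Leg\big)(\mathbf E), \]
with $\LL=1$ in the three operators.
\end{theorem}

\begin{remark}
Wood \cite{Wood} proved that the \emph{orbifold} Euler characteristic of $\Jbar^d_{g,n}(\sigma)$ is $\chi(\Mbar_{0,2g+n})/(2^gg!)$. This expression is what remains of Theorem \ref{thm:euler} if one keeps only the term $k=1$ of $\mathbf E$ and of $\Li^{-1}$. Indeed, the Legendre transform of $\Phi(p_1)/\hbar$ is $\hbar^{-1}\sum_n\chi(\Mbar_{0,n})p_1^n/n!$, and $e^D$ acts on it as $\exp(\hbar\,\partial_1^2/2)$.
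\end{remark}

\subsection{Related work}

The equivariant cohomology in genus $1$ was computed by Pagani--Tommasi \cite{PT}. Fava \cite{Fava} carried out the algorithm of \cite{PPSW} for $(g,n)=(2,0)$ and $(2,1)$. That paper also announces forthcoming work on general formulas for the Hodge numbers. We have not seen this work and cannot compare with it.

Our local input is the Cattani--Kaplan--Schmid complex of a nodal curve, which was analyzed in \cite[Section 3]{MSV}. We repeat that calculation in families, keeping track of graph automorphisms. The summation over graphs follows the method of \cite{GK}. The new steps are the rewriting of the global sum as two successive sums with local weights, and the passage to the classical limit. The input to Theorem \ref{thm:euler} concerns the open spaces, whose Euler characteristics were studied by Kannan (see the references in \cite[Section 3.5]{PPSW}). We derive it in the form we need by the method of Gorsky \cite{Gorsky}.

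We do not determine the open classes $J_{g,n}$ themselves. Nor do we treat the questions of \cite{PPSW} on Chen--Ruan cohomology and on higher rank.

\section{Sums over graphs}

\subsection{Weighted edges}

We work in the tensor category of mixed Hodge structures with a cohomological grading and a second, non-negative grading recorded by $t$. Objects are finite-dimensional in each $t$-degree, and the Koszul sign rule applies to the cohomological grading only. Classes lie in $K[[t]]$. For an object $H$ of bidegree $(0,0)$, we write $\ext H$ for its exterior algebra with $\ext^kH$ in bidegree $(k,k)$. Its class is
\[ \lambda_{-t}(H)=\sum_k(-t)^k[\ext^kH]. \]
We write $\Sym H$ for the symmetric algebra with $\Sym^kH$ in cohomological degree $0$ and $t$-degree $k$. Its class is $\lambda_{-t}(H)^{-1}$. Both constructions take direct sums to tensor products, compatibly with permutations of the summands.

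A \emph{stable module} $\mathcal A$ is a collection of objects $\mathcal A_{g,n}$ with actions of $S_n$, for $2g-2+n>0$. Its class is the positive series $A=\sum\hbar^{g-1}[\mathcal A_{g,n}]$. Stable graphs are connected and have unlabelled legs. For such a graph $\Gamma$ with $n$ legs, let $G_\Gamma$ be its automorphism group. A numbering of the legs gives a homomorphism $G_\Gamma\to S_n$.

\begin{lemma}\label{lem:gk}
Let $W$ be an object with an action of $S_2$. Let $w_+$ and $w_-$ be the classes of its invariant and anti-invariant parts, and put $\Delta=\Delta(w_++w_-,\,w_+-w_-)$.
\begin{enumerate}
\item[\textup{(i)}] The stable module with components $\bigoplus_{e\ge0}(\mathcal A_{g-e,n+2e}\otimes W^{\otimes e})_{S_2\wr S_e}$ has class $e^{\Delta}A$.
\item[\textup{(ii)}] The stable module with components
\[ \bigoplus_{\Gamma\text{ of type }(g,n)}\Q[S_n]\otimes_{G_\Gamma}\Big(\bigotimes_{v\in V(\Gamma)}\mathcal A_{g(v),n(v)}\otimes\bigotimes_{e\in E(\Gamma)}W\Big) \]
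has class $\Log(e^{\Delta}\Exp A)$. Here the reversal of an edge acts on its copy of $W$ through $S_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the proof of \cite[Theorem 8.13]{GK}, which is the case $W=\Q$. For symmetric functions with coefficients in a $\lambda$-ring, see \cite{Getzler}.

Let $F\mapsto F^\perp$ be the ring homomorphism, linear over the coefficients and over $\hbar$, with $p_k^\perp=k\partial_k$. If $U$ has an action of $S_{n+m}$ and $T$ has an action of $S_m$, then $(U\otimes T)_{S_m}$ has class $[T]^\perp[U]$. We take for $T$ the representation of $S_{2e}$ induced from $W^{\otimes e}$. The sum of the classes of these $T$, weighted by $\hbar^e$, is $\Exp(\hbar[W])$, where
\[ [W]=\tfrac12(w_++w_-)\,p_1^2+\tfrac12(w_+-w_-)\,p_2. \]
Since $\sum_k\frac1k\,\psi_k(\hbar[W])^\perp=\Delta$, we have $\Exp(\hbar[W])^\perp=e^\Delta$. This proves (i).

For (ii), note that $\Exp A$ is the class of the module of finite sets of vertices decorated by $\mathcal A$, with all half-edges regarded as legs. By the same calculation, $e^\Delta$ joins legs in pairs and decorates each new edge by $W$. So $e^\Delta\Exp A$ is the sum in (ii) taken over possibly disconnected graphs, each weighted by $\hbar$ to the power $|E|+\sum_v(g(v)-1)$. It is therefore $\Exp$ of the sum over connected graphs.
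\end{proof}

\subsection{The classical limit}

The next lemma is the formal stationary phase principle. The logarithm and exponentials in it are the ordinary ones.

\begin{lemma}\label{lem:classical}
Let $B$ be a $\Q$-algebra, and let $x\in B$ be an element which is not a zero divisor. Let $\alpha_k\in B\hbar^k$, put $Q=\frac12\sum_k\alpha_k\partial_k^2$, and let $F$ be a positive series over $B$. Then $x\log(e^{xQ}e^{F/x})$ has coefficients in $B$, and
\[ x\log\big(e^{xQ}e^{F/x}\big)\equiv F(p+\alpha z)-\frac12\sum_k\alpha_kz_k^2\pmod x, \]
where $(p+\alpha z)_k=p_k+\alpha_kz_k$ and $z$ is obtained by iterating $z_k=(\partial_kF)(p+\alpha z)$.
\end{lemma}

\begin{proof}
Put $U(s)=x\log(e^{sxQ}e^{F/x})$, a series over $B[x^{-1}][s]$. Differentiating gives
\begin{equation}\label{eq:hj}
\frac{\partial U}{\partial s}=\frac12\sum_k\alpha_k\big((\partial_kU)^2+x\,\partial_k^2U\big),\qquad U(0)=F.
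\end{equation}
In each degree the sum is finite. The equation expresses the coefficient of $s^{j+1}$ through those of $s^0,\dots,s^j$, without division by $x$. Hence $U$ has coefficients in $B[s]$. Its reduction modulo $x$ is the unique solution of \eqref{eq:hj} with the term $x\,\partial_k^2U$ omitted.

Now define $z(s)$ by $z_k=(\partial_kF)(p+s\alpha z)$, and set
\[ S(s)=F(p+s\alpha z)-\frac s2\sum_k\alpha_kz_k^2. \]
The right side is stationary in $z$ at $z(s)$, so we may differentiate it with $z$ held fixed. We find $\partial_kS=z_k$ and $\partial S/\partial s=\frac12\sum_k\alpha_kz_k^2$. Also $S(0)=F$. Thus $S\equiv U$ modulo $x$, and we set $s=1$.
\end{proof}

\section{Boundary stratifications}

\subsection{Intersection complexes along a stratum}

For a stable graph $\Gamma$, let $\Mcal_\Gamma=\prod_v\Mcal_{g(v),n(v)}$. The stack $[\Mbar_{g,n}/S_n]$ is stratified by the quotients $[\Mcal_\Gamma/G_\Gamma]$. Let $K(\Gamma)$ be the Grothendieck ring of $G_\Gamma$-equivariant direct sums of polarizable variations of Hodge structure on $\Mcal_\Gamma$. An equivariant variation of mixed Hodge structure has a class in $K(\Gamma)$, given by its weight graded pieces. For $\mathbb U\in K(\Gamma)$ we write
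\[ \int_\Gamma\mathbb U=\big[\Q[S_n]\otimes_{G_\Gamma}H^*_c(\Mcal_\Gamma,\mathbb U)\big]. \]

Each vertex $v$ gives a variation $\VV_v$ on $\Mcal_\Gamma$, the pullback of $\VV$ from the corresponding factor. For a connected spanning subgraph $\Gamma_0\subseteq\Gamma$, put
\[ \VV_{\Gamma_0}=H^1(\Gamma_0,\Q)\;\oplus\;\bigoplus_v\VV_v\;\oplus\;H_1(\Gamma_0,\Q)(-1). \]
The three summands have weights $0$, $1$ and $2$. For an edge $e$, let $o_e$ be the line spanned by the two orientations of $e$, with the relation that their sum is zero. For a set $I$ of edges, let $o_I=\bigotimes_{e\in I}o_e$. Reversing an edge acts on $o_I$ by $-1$, and permuting the factors introduces no sign.

Both main theorems reduce to the following local statement.

\begin{proposition}\label{prop:local}
Let $i\colon\Mcal_\Gamma\to\Mbar_{g,n}$ be the gluing map. In $K(\Gamma)[t]$ we have
\[ \sum_{j,k}(-1)^j(-t)^k\big[\mathcal H^j\,i^*IC(\ext^k\VV)\big]=\sum_{I}(\LL t)^{|I|}\,o_I\cdot\lambda_{-t}(\VV_{\Gamma\setminus I}). \]
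The sum on the right is over all $I\subseteq E(\Gamma)$ with $\Gamma\setminus I$ connected. It stands for the class of the direct sum, whose summands are permuted by $G_\Gamma$.
\end{proposition}

We first deduce the theorems, and prove the proposition in Section \ref{sec:local}.

\subsection{Summing over the strata}

\begin{proof}[Proof of Theorem \ref{thm:perverse}]
Define a stable module
\[ \mathcal P_{g,n}=\bigoplus_{\Gamma\text{ of type }(g,n)}\Q[S_n]\otimes_{G_\Gamma}H^*_c(\Mcal_\Gamma,\ext\VV_\Gamma). \]
Its class is $\bP(t)=\sum_\Gamma\hbar^{g(\Gamma)-1}\int_\Gamma\lambda_{-t}(\VV_\Gamma)$, a positive series over $K[t]$. We compare $\bP(t)$ first with $\bJbar(t)$ and then with $\bJ(t)$.

Compactly supported Euler characteristics are additive over strata, so Proposition \ref{prop:local} gives
\[ \bJbar(t)=\sum_\Gamma\hbar^{g(\Gamma)-1}\int_\Gamma\sum_I(\LL t)^{|I|}\,o_I\cdot\lambda_{-t}(\VV_{\Gamma\setminus I}). \]
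Fix $e=|I|$ and cut each edge in $I$ into two legs. This is an equivalence from the groupoid of pairs $(\Gamma,I)$ of type $(g,n)$ to the groupoid of stable graphs $\Gamma'$ of type $(g-e,n+2e)$ with a set of $e$ disjoint pairs of legs. It identifies $\Mcal_\Gamma$ with $\Mcal_{\Gamma'}$, and $\VV_{\Gamma\setminus I}$ with $\VV_{\Gamma'}$. The $(g,n)$ term of $\bJbar(t)$ is therefore the class of
\[ \bigoplus_{e\ge0}(\mathcal P_{g-e,n+2e}\otimes W^{\otimes e})_{S_2\wr S_e}, \]
where $W$ is $\Q(-1)$ in cohomological degree $0$ and $t$-degree $1$, with $S_2$ acting by the sign. Here $w_+=0$ and $w_-=\LL t$. By Lemma \ref{lem:gk}(i),
\begin{equation}\label{eq:step1}
\bJbar(t)=e^{\Delta(\LL t,-\LL t)}\,\bP(t).
\end{equation}

We now make the weight $\lambda_{-t}(\VV_\Gamma)$ local. Let $C_0=\bigoplus_v\Q$ and $C_1=\bigoplus_eo_e$ be the cellular chain groups of $\Gamma$. The graph is connected, and rational representations of finite groups are self-dual. So in $K(\Gamma)$ we have
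\[ [H^1(\Gamma)]=[H_1(\Gamma)]=[C_1]-[C_0]+1. \]
Put $T=\Q\oplus\Q(-1)$, so that $\lambda_{-t}(T)=x$. Then
\[ [\VV_\Gamma]=[T]+\Big[\bigoplus_v\VV_v\Big]-[C_0\otimes T]+[C_1\otimes T]. \]
Since $\lambda_{-t}$ takes sums to products, we obtain in $K(\Gamma)[[t]]$
\[ \lambda_{-t}(\VV_\Gamma)=x\cdot\Big[\bigotimes_v\big(\ext\VV_v\otimes\Sym T\big)\otimes\bigotimes_e\ext(o_e\otimes T)\Big]. \]
By the K\"unneth formula, $\bP(t)/x$ is thus the graph sum of Lemma \ref{lem:gk}(ii) for
\[ \mathcal A_{g,n}=H^*_c(\Mcal_{g,n},\ext\VV)\otimes\Sym T,\qquad W=\ext(\mathrm{sgn}\otimes T). \]
The class of $\mathcal A$ is $\bJ(t)/x$. For this $W$ we have $w_+=1+\LL t^2$ and $w_-=-(1+\LL)t$, so $w_++w_-=x$ and $w_+-w_-=x'$. Hence
\begin{equation}\label{eq:step2}
\Exp\big(\bP(t)/x\big)=e^{\Delta(x,x')}\Exp\big(\bJ(t)/x\big).
\end{equation}
The theorem follows from \eqref{eq:step1} and \eqref{eq:step2}.
\end{proof}

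\begin{proof}[Proof of Theorem \ref{thm:main}]
Setting $t=1$ in \eqref{eq:step1} gives $\bJbar=e^D\bP(1)$. It remains to show that $\Li\bP(1)=\Leg(\Li\bJ)$. Both sides of \eqref{eq:step2} have poles at $t=1$, so we rewrite that equation before specializing. The quotient
\[ \rho_k=\frac{\psi_k(x)}{x}=(1+t+\dots+t^{k-1})(1+\LL t+\dots+\LL^{k-1}t^{k-1}) \]
is a polynomial with value $k[k]$ at $t=1$. Let $B\subset K[[t]]$ be the ring obtained from $K[t]$ by inverting all $\rho_k$. In $B$ the element $x$ is not a zero divisor, and evaluation at $t=1$ is a homomorphism $B\to R$ which kills $x$.

For a positive series $G$ over $K[t]$, put $\Li_t(G)=\sum_k\psi_kG/(k\rho_k)$. This is a positive series over $B$. Its value at $t=1$ is $\Li(G(1))$, and
\[ \Exp(G/x)=\exp\big(\Li_t(G)/x\big). \]
Next we split the Laplacian as
\[ \Delta(x,x')=xQ+\sum_k\gamma_k\partial_k,\qquad Q=\frac12\sum_k\alpha_k\partial_k^2, \]
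where $\alpha_k=k\rho_k\hbar^k$, $\gamma_{2k}=\psi_k(x')\hbar^k$ and $\gamma_{2k-1}=0$. The two summands commute, and the exponential of the second is the translation $p\mapsto p+\gamma$. So, with $F=(\Li_t\bJ(t))(p+\gamma)$, equation \eqref{eq:step2} reads
\[ \Li_t\bP(t)=x\log\big(e^{xQ}e^{F/x}\big). \]
Apply Lemma \ref{lem:classical} and set $t=1$. Then $\alpha_k$ becomes $a_k$ and $\gamma_k$ becomes $c_k$. With $y_k=p_k+c_k+a_kz_k$, the right side becomes the expression \eqref{eq:leg} for $\Leg(\Li\bJ)$.
\end{proof}

\subsection{Proof of the local statement}\label{sec:local}

We recall the description of an intersection complex along a normal crossing divisor \cite{CKS,KK,Saito}, in the form used in \cite[Section 2.2]{MSV}. Let $\mathbb U$ be a polarizable variation of Hodge structure on the complement, with unipotent local monodromy. Consider a stratum along which the branches of the divisor are indexed by a set $E$. The limit of $\mathbb U$ is a variation of mixed Hodge structure $U$ on the product of the punctured normal line bundles of the stratum. It carries commuting monodromy logarithms $N_e\colon U\to U(-1)$. Put $N_I=\prod_{e\in I}N_e$. The cohomology sheaves of the restriction of $IC(\mathbb U)$ to the stratum, pulled back to this torus bundle, are the cohomology of a complex of variations with terms
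\begin{equation}\label{eq:cks}
C^j=\bigoplus_{I\subseteq E,\ |I|=j}\operatorname{im}\big(N_I\colon U\to U(-j)\big)\otimes\det(\Q^I).
\end{equation}
This is a subcomplex of the Koszul complex of the $N_e$. Written with the factors $\det(\Q^I)$, it does not depend on an ordering of $E$, and it is equivariant for automorphisms which permute the branches.

\begin{proof}[Proof of Proposition \ref{prop:local}]
The branches of the boundary along $\Mcal_\Gamma$ are indexed by $E(\Gamma)$. Let $H$ be the limit of $\VV$. There is a canonical isomorphism $\gr^WH\cong\VV_\Gamma$, and $W_0H=H^1(\Gamma)$ is isotropic for the intersection form. An orientation of an edge $e$ defines a class $\delta_e\in H^1(\Gamma)$, which changes sign with the orientation. By the Picard--Lefschetz formula, $N_e(h)=\pm\langle h,\delta_e\rangle\delta_e$.

The limit of $\ext^k\VV$ is $\ext^kH$. On it, $N_e$ acts as the derivation $\pm\,\delta_e\wedge\iota_e$, where $\iota_e$ is contraction with $\langle-,\delta_e\rangle$. The classes $\delta_e$ are mutually orthogonal, so all these wedge products and contractions anticommute. Therefore
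\[ N_I=\pm\Big(\bigwedge_{e\in I}\delta_e\Big)\wedge\prod_{e\in I}\iota_e. \]
This vanishes unless the $\delta_e$, $e\in I$, are linearly independent. Consider the exact sequence
\[ 0\to H^0(\Gamma)\to H^0(\Gamma\setminus I)\to\bigoplus_{e\in I}o_e\xrightarrow{\ \delta\ }H^1(\Gamma)\to H^1(\Gamma\setminus I)\to0. \]
It shows that they are independent exactly when $\Gamma\setminus I$ is connected.

Assume this, let $j=|I|$, and let $Z\subset H$ be the span of these $\delta_e$. The product of the contractions maps $\ext^kH$ onto $\ext^{k-j}Z^\perp$. Hence
\[ \operatorname{im}N_I\cong\det Z\otimes\ext^{k-j}(Z^\perp/Z)(-j). \]
The exact sequence and its dual give $\gr^W(Z^\perp/Z)\cong\VV_{\Gamma\setminus I}$. They also give $\det Z\cong o_I\otimes\det(\Q^I)$, so the two factors $\det(\Q^I)$ in \eqref{eq:cks} cancel. For $\mathbb U=\ext^k\VV$ we conclude that
\[ \gr^WC^j\cong\bigoplus_{\substack{|I|=j\\ \Gamma\setminus I\text{ connected}}}o_I\otimes\big(\ext^{k-j}\VV_{\Gamma\setminus I}\big)(-j). \]
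All identifications are canonical, and hence $G_\Gamma$-equivariant.

The right side is pulled back from $\Mcal_\Gamma$. Pullback along the torus bundle is fully faithful, since the fibers are connected, and $\gr^W$ is exact. So the alternating sum of the $\gr^WC^j$ equals that of the $\mathcal H^j\,i^*IC(\ext^k\VV)$ in $K(\Gamma)$. Multiplying by $(-t)^k$ and using $(-1)^j(-t)^k=t^j(-t)^{k-j}$ gives the proposition.
\end{proof}

\section{Computation}

\subsection{Euler characteristics in all genera}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
The map $\dim$ commutes with the Adams operations and sends $[k]$ to $k$. By Theorem \ref{thm:main}, it suffices to prove
\[ \sum_{m\ge1}m^{-3}\,\psi_m(\dim\bJ)=\mathbf E. \]

The Euler characteristic of a local system on a separated Deligne--Mumford stack of finite type is a sum over the components of the inertia stack. Each component contributes its orbifold Euler characteristic times the trace of the automorphism on the fiber. To see this, stratify by gerbes and compute the rank of the invariants by averaging traces. We apply this on $[\Mcal_{g,n}/S_n]$, to $\lambda_{-1}(\VV)$ tensored with each irreducible representation of $S_n$. The result is
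\[ \dim J_{g,n}=\sum_{\mathcal Z}\chi_{\mathrm{orb}}(\mathcal Z)\,\det\big(1-\phi\mid H^1(C)\big)\,p_\nu. \]
Here $\mathcal Z$ runs over the components of the stack of smooth curves $C$ of genus $g$ with a set of $n$ marked points and an automorphism $\phi$ preserving this set. The partition $\nu$ is the cycle type of $\phi$ on the marked points.

The determinant vanishes unless $C/\langle\phi\rangle$ has genus $0$, so assume this. Let $k$ be the order of $\phi$. Call a point of the quotient \emph{special} if it is a branch point or the image of a marked point. Suppose there are $r$ special points, with monodromies $b_1,\dots,b_r\in\Z/k=\langle\phi\rangle$. The $b_i$ sum to zero and generate $\Z/k$. The $i$-th special point has $\ell_i=\gcd(b_i,k)$ preimages, and
\[ 2g-2=k(r-2)-\sum_i\ell_i. \]
As $n\le\sum\ell_i$, stability forces $r\ge3$. The action is free away from the special orbits, so
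\[ \det\big(1-s\phi\mid H^1(C)\big)=\frac{(1-s)^2(1-s^k)^{r-2}}{\prod_i(1-s^{\ell_i})}. \]
At $s=1$ this equals $k^{-2}\prod_i(k/\ell_i)$.

Order the special points, fix the $b_i$, and fix which special orbits are marked. The resulting stack is a $\Z/k$-gerbe over $\Mcal_{0,r}$, with orbifold Euler characteristic $(-1)^{r-3}(r-3)!/k$. An orbit with $b_i=0$ must be marked, and any other special orbit may or may not be. So we put
\[ \omega_k(0)=p_k,\qquad \omega_k(b)=\frac k\ell\,\hbar^{(k-\ell)/2}(1+p_\ell)\quad\text{for }b\ne0,\ \ell=\gcd(b,k). \]
Then $\dim\bJ$ is the positive degree part of
\begin{equation}\label{eq:cyclic}
\sum_{k\ge1}\frac1{k^3\hbar^k}\sum_{r\ge3}\frac{(-1)^{r-3}(r-3)!}{r!}\sum_{b_1+\dots+b_r=0}\ \prod_{i=1}^r\omega_k(b_i),
\end{equation}
where the inner sum is restricted to tuples which generate $\Z/k$.

We have $\psi_m\,\omega_k(b)=\omega_{mk}(mb)$. Thus $m^{-3}\psi_m$ turns the restricted sum into the sum over tuples which generate a subgroup of index $m$. It follows that $\sum_mm^{-3}\psi_m(\dim\bJ)$ is the positive degree part of \eqref{eq:cyclic} with no restriction.

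Finally, let $\zeta$ be a primitive $k$-th root of unity. Then $\sum_b\zeta^{jb}\omega_k(b)=u_{k,j}$, so the unrestricted inner sum equals $\frac1k\sum_{j=1}^ku_{k,j}^r$. Since $\Phi(u)=\sum_{r\ge3}(-1)^{r-3}(r-3)!\,u^r/r!$, we obtain $\mathbf E$. In particular $\mathbf E$ has finitely many terms in each degree, and only integral powers of $\hbar$.
\end{proof}

\subsection{The first terms}

We evaluate Theorem \ref{thm:main} in degrees $1$ and $2$. Write $s_\lambda$ for the Schur functions and $b=1+\LL$. The input, which can be found in \cite[Section 3]{Fava}, is
\begin{gather*}
J_{0,3}=s_3,\qquad J_{1,1}=\LL b\,s_1,\qquad J_{0,4}=\LL s_4-s_{2,2},\\
J_{1,2}=(\LL^3+\LL^2)s_2+(\LL^2-1)s_{1,1},\qquad J_{2,0}=\LL^5+\LL^4+\LL^3-1.
\end{gather*}
The series $F=\Li\bJ$ begins with
\[ F_1=\hbar^{-1}J_{0,3}+J_{1,1},\qquad F_2=\hbar^{-1}J_{0,4}+J_{1,2}+\hbar J_{2,0}+\frac{\psi_2F_1}{4b}. \]
For $P=\Li^{-1}\Leg(F)$ we find $P_1=F_1(p+c)=\hbar^{-1}s_3+b^2s_1$, and
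\begin{align*}
P_2&=F_2(p+c)+\frac12\sum_{k=1}^3a_k(\partial_kP_1)^2-\frac{\psi_2P_1}{4b}\\
&=\hbar^{-1}b\,s_4+\big(b^3s_2+\LL b\,s_{1,1}\big)+\hbar\,(\LL^5+3\LL^4+5\LL^3+5\LL^2+3\LL+1).
\end{align*}
The operator $D$ kills every $s_m$ and sends $s_{1,1}$ to $\LL\hbar$. Hence $\overline J_{1,2}=b^3s_2+\LL b\,s_{1,1}$ and
\[ \overline J_{2,0}=\LL^5+3\LL^4+6\LL^3+6\LL^2+3\LL+1. \]
The last class agrees with the one obtained by Fava \cite[Theorem 1.1]{Fava} by listing the strata.

\subsection{Starting from \texorpdfstring{$\Mcal_{g,n}$}{the moduli of curves}}

Theorem \ref{thm:perverse} can be run on the same input as the original Getzler--Kapranov formula. Let $\mathbf M=\sum\hbar^{g-1}[H^*_c(\Mcal_{g,n},\Q)]$. By Macdonald's formula for symmetric powers of a curve, the coefficient of $t^m$ in $\bJ(t)/x$ is the generating series of the spaces of smooth pointed curves with an effective divisor of degree $m$. Such a divisor has a multiplicity $\ge0$ at each marking, and a multiplicity $\ge1$ at finitely many other points. Stratifying accordingly, we see that $\bJ(t)/x$ is obtained from $\mathbf M$ by the substitution
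\[ p_k\longmapsto\frac{p_k+t^k}{1-t^k}, \]
after which the terms of degree $\le0$ are discarded. For a related formula of Kannan and Song, see the references in \cite[Section 3.5]{PPSW}.

\appendix
\section{An equivariant matrix-tree theorem}

Let $\sigma$ be a stability condition of degree $d$, and let $\Gamma$ be a stable graph with numbered legs. The multidegrees of the $\sigma$-stable line bundles on a curve with dual graph $\Gamma$ represent each class of the finite set $\Pic^d(\Gamma)$ exactly once \cite[Section 3.3]{PPSW}. The main combinatorial lemma of \cite{PPSW} shows that the action of graph automorphisms on this set does not depend on $d$ or $\sigma$. Proposition \ref{prop:local} gives the character of the action.

\begin{theorem}
Let $\phi\in G_\Gamma$ be an automorphism whose permutation of the legs preserves $\sigma$. The number of fixed points of $\phi$ on $\Pic^d(\Gamma)$ is
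\[ \sum_{\Gamma_0}(-1)^{\varepsilon(\Gamma_0)}\det\big(1-\phi\mid H_1(\Gamma_0)\big). \]
The sum is over the $\phi$-invariant connected spanning subgraphs $\Gamma_0$. The integer $\varepsilon(\Gamma_0)$ counts the $\phi$-orbits of edges outside $\Gamma_0$ whose edges are reversed by some power of $\phi$.
\end{theorem}

For $\phi=1$ only spanning trees contribute, and we recover the theorem of Kirchhoff that $|\Pic^d(\Gamma)|$ is the number of spanning trees.

\begin{proof}
Restrict the equivariance to the group generated by $\phi$. By the support theorem, the left side of Proposition \ref{prop:local} at $t=1$ is the class of $\sum_j(-1)^j\,i^*R^jf_*\Q$. We compare the parts of weight $2g$.

The fibers of $f$ are proper of dimension $g$, so weight $2g$ occurs only for $j=2g$. The $g$-dimensional irreducible components of a fiber are indexed by the stable multidegrees. So the weight $2g$ part of the left side is $\LL^g\,[\Q[\Pic^d(\Gamma)]]$.

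On the right side, the summand for $\Gamma_0=\Gamma\setminus I$ has weights at most $2g$. To reach weight $2g$ one must take the top exterior powers of $\bigoplus_v\VV_v$ and of $H_1(\Gamma_0)(-1)$. The first is a power of $\LL$ with trivial action, because $\phi$ preserves the symplectic form. So the weight $2g$ part of this summand is
\[ \LL^g\cdot o_I\cdot(-1)^{b_1(\Gamma_0)}\det H_1(\Gamma_0)\cdot\lambda_{-1}\big(H^1(\Gamma_0)\big)=\LL^g\cdot o_I\cdot\lambda_{-1}\big(H_1(\Gamma_0)\big). \]
Both sides are now classes of constant variations, and we take the trace of $\phi$. Only $\phi$-invariant sets $I$ contribute, and the trace on $o_I$ is $(-1)^{\varepsilon(\Gamma_0)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMSY} Y.~Bae, D.~Maulik, J.~Shen and Q.~Yin, \emph{The intrinsic cohomology of the universal compactified Jacobian over the moduli space of stable curves}, arXiv:2509.05577.

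\bibitem{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{$L^2$ and intersection cohomologies for a polarizable variation of Hodge structure}, Invent. Math. 87 (1987), 217--252.

\bibitem{Fava} M.~Fava, \emph{Cohomology of the fine compactified universal Jacobians $\overline J_2$ and $\overline J_{2,1}$}, arXiv:2610.01829.

\bibitem{Getzler} E.~Getzler, \emph{Mixed Hodge structures of configuration spaces}, arXiv:alg-geom/9510018.

\bibitem{GK} E.~Getzler and M.~Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998), 65--126.

\bibitem{Gorsky} E.~Gorsky, \emph{The equivariant Euler characteristic of moduli spaces of curves}, Adv. Math. 250 (2014), 588--595.

\bibitem{KK} M.~Kashiwara and T.~Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. 23 (1987), 345--407.

\bibitem{MSV} L.~Migliorini, V.~Shende and F.~Viviani, \emph{A support theorem for Hilbert schemes of planar curves, II}, Compositio Math. 157 (2021), 835--882.

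\bibitem{PT} N.~Pagani and O.~Tommasi, \emph{Geometry of genus one fine compactified universal Jacobians}, arXiv:2012.09142.

\bibitem{PPSW} R.~Pandharipande, D.~Petersen, J.~Schmitt and S.~Wood, \emph{Universal compactified Jacobians: cohomological invariance and boundary combinatorics}, with an appendix by J.~Feusi and Q.~Yin, arXiv:2604.18377.

\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem{Wood} S.~Wood, \emph{Orbifold Euler characteristics of compactified Jacobians}, arXiv:2402.19368.

\end{thebibliography}
\end{document}
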